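\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Conventions}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Tel}{\operatorname{Tel}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\can}{\mathcal J^{\mathrm{can}}}
\newcommand{\bH}{\mathbb H}
\newcommand{\sB}{\mathsf B}
\newcommand{\hC}{\widehat C}
\newcommand{\hZ}{\widehat Z}
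\newcommand{\Zpr}{Z^{\mathrm{pr}}}

\title[Hochschild cochains under stable equivalences]
{Hochschild cochains and degree-zero brackets under stable equivalences of Morita type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To an algebra $A$ over a commutative ring we attach a $B_\infty$-algebra
$\hC(A)$. The Hochschild cochain complex maps to it, and this map is
bijective on cohomology in every positive degree. We prove that a stable
equivalence of Morita type gives a $B_\infty$-quasi-isomorphism
$\hC(A)\simeq\hC(B)$. The algebras need not be finite, flat or
Gorenstein, and the tensor functors need not be adjoint. This lifts
Pan's theorem on positive Hochschild cohomology to cochains.

We also extend that theorem to degree zero. The quotient of
$\HH^*(A)$ by the largest Gerstenhaber ideal inside the projective center
is invariant as a unital Gerstenhaber algebra. For finite-dimensional
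algebras we obtain an explicit model, and the ideal can be replaced by a
subideal determined by the Frobenius part.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be algebras over a commutative ring $R$. Pan \cite{Pan}
has shown that a stable equivalence of Morita type between them preserves
the Gerstenhaber structure of Hochschild cohomology in positive degrees.
His theorem concerns cohomology classes only, and it leaves out degree
zero. Under the same hypotheses, we give a comparison of cochains and a
comparison of brackets in degree zero.

\begin{convention}
The ring $R$ is arbitrary and $\otimes=\otimes_R$. Algebras are unital
and bimodules are $R$-central. We denote by $\cL(A,B)$ the category of
$A$-$B$-bimodules that are finitely generated projective on each side.
Tensor products over algebras are written by juxtaposition, so that
$XY=X\otimes_BY$, $\varphi Y=\varphi\otimes1_Y$ and $X\psi=1_X\otimes\psi$.
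Undecorated $\Hom$ and $\Ext$ refer to bimodules, and $\Ext$ is relative
to the $R$-split exact sequences. We write $C(A)$ for the Hochschild
complex $\Hom_R(A^{\otimes*},A)$ and $\HH^*(A)$ for its cohomology.
A \emph{brace algebra} is a dg algebra with brace operations as in
\cite{GV}. It is a special kind of $B_\infty$-algebra, and morphisms of
brace algebras are strict.
\end{convention}

Let $\cP$ be the ideal of maps in $\cL(A,B)$ that factor through an
\emph{induced} bimodule $A\otimes V\otimes B$, for some $R$-module $V$.
We call $(M,N)$ a \emph{stable pair} if
\begin{equation}
 M\in\cL(A,B),\quad N\in\cL(B,A),\qquad
 MN\simeq A\ \text{ and }\ NM\simeq B\ \text{ modulo }\cP .
 \tag{MT}
\end{equation}
This is the hypothesis of \cite[Theorem~4.5]{Pan}. It is satisfied by
every stable equivalence of Morita type between finite-dimensional
algebras over a field.

\subsection{Hochschild cochains}

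Keller proved that a derived equivalence preserves $C(A)$ as a
$B_\infty$-algebra \cite{Keller}. For stable equivalences of Morita type
over a field, the cup product was compared by Pan and Zhou \cite{PZ}.
The bracket was compared for symmetric algebras by K\"onig, Liu and Zhou
\cite{KLZ}. Briggs and Rubio y Degrassi treated the bracket and the
restricted power for self-injective algebras, and in high degrees for
Gorenstein algebras \cite{BR}.

On cochains, Chen, Li and Wang proved that Wang's singular Hochschild
complex \cite{Wang} is an invariant $B_\infty$-algebra \cite{CLW}; a
relative version is \cite[Theorem~4.8]{Pan}. That complex computes
$\HH^{>0}(A)$ for self-injective algebras over a field, but not for
general algebras.

For general algebras the strongest result is \cite[Theorem~4.5]{Pan}.
For $n>0$, the maps
\[
 \HH^n(A)\xrightarrow{\,a_n\,}\Ext^n(M,M)\xleftarrow{\,b_n\,}\HH^n(B),
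 \qquad a_n(\alpha)=\alpha M,\quad b_n(\beta)=M\beta,
\]
are injective with a common image, and $\phi_n=b_n^{-1}a_n$ respects
products, brackets and restricted powers. As noted in
\cite[Remark~4.7]{Pan}, the proof does not give a $B_\infty$ comparison,
because the restrictions from the triangular algebra can have kernels.
When the tensor functors are biadjoint, these restrictions are bijective
from degree two on; see the proof of \cite[Theorem~6.1]{Pan}.

In Theorems~\ref{thm:model} and~\ref{thm:main} we construct a brace
algebra $\hC(A)$ from $A$ alone, and for every stable pair a diagram of
brace algebras
\begin{equation}\label{eq:zigzag}
 C(A)\xleftarrow{\sim}C'(A)\longrightarrow\hC(A)
 \xleftarrow{\sim}E\xrightarrow{\sim}\hC(B)
 \longleftarrow C'(B)\xrightarrow{\sim}C(B).
\end{equation}
The four marked arrows are quasi-isomorphisms. The other two are
bijective on $H^n$ for all $n>0$, and the resulting map
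$\HH^n(A)\to\HH^n(B)$ is $\phi_n$.

The singular complex is obtained by killing all projective bimodules,
which changes positive cohomology. We kill only maps that factor both
through induced and through coinduced bimodules. A given stable pair need
not become invertible in this localization. Over Artin and Henselian
local bases it can be replaced by a biadjoint pair
\cite{DMV,CPX,Pan}, but that argument is not available in general
\cite[Example~9.13]{Pan}. We replace $M$ and $N$ by mapping telescopes
instead. The localization itself follows Bousfield \cite{Bousfield}, and
the final comparison uses Keller's triangular construction. The
boundedness condition on our cochains is similar to the direct-sum
totalization of \cite{PP}.

\subsection{Degree zero}

Let $\Zpr(A)=\cP(A,A)$ be the projective center. The ring
$\HH^*(A)/\Zpr(A)$ is invariant \cite{PZ,Pan}, but the bracket need not
descend to it \cite[Proposition~4.10]{Pan}. Put
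\[
 Z^\circ(A)=\{z\in\Zpr(A): [z,\HH^n(A)]=0\text{ for all }n\ge2\}.
\]
Theorem~\ref{thm:zero} shows that this is the largest Gerstenhaber ideal
contained in $\Zpr(A)$, and that $\phi$ extends to an isomorphism of
unital Gerstenhaber algebras
\[
 \HH^*(A)/Z^\circ(A)\simeq\HH^*(B)/Z^\circ(B).
\]
Thus the central elements that obstruct the descent of the bracket are
themselves recorded by an invariant.

For a finite-dimensional algebra with Frobenius part $eAe$,
Theorem~\ref{thm:field} gives an explicit version of
\eqref{eq:zigzag}. It also replaces $Z^\circ(A)$ by the subideal of
maps that factor through $\add(Ae\otimes eA)$.

One cannot ask for $C(A)\simeq C(B)$, since the center is not invariant
\cite{BZ}. We show in Proposition~\ref{prop:negative} that the
Gerstenhaber quotient above need not be induced by a morphism of brace
algebras either, unless cohomology in degree $-1$ is allowed.

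Sections~\ref{sec:ideals} and~\ref{sec:local} set up the localization.
Section~\ref{sec:bounded} defines $\hC(A)$, and
Section~\ref{sec:comparison} proves its invariance. Degree zero is
treated in Section~\ref{sec:zero}, finite-dimensional algebras in
Section~\ref{sec:field}, and the limits of the comparison in
Section~\ref{sec:limits}.

\section{Stable pairs and ideals of bimodule maps}\label{sec:ideals}

We use two elementary facts throughout. First, precomposition with a map
in $\cP$ is zero on positive Ext. Second, tensoring with an object of
$\cL$ is, as a functor to $R$-modules, a summand of a finite sum of
forgetful functors. It therefore preserves $R$-contractible complexes and
acts on Ext.

\subsection{Null systems}

\begin{definition}
A \emph{null system} $\cJ$, on a given class of algebras, consists of an
ideal in each category $\cL(A,B)$ such that
\begin{enumerate}
\item[(J1)] $\cJ\subseteq\cP$, and $\Ext^n(K,\varphi)=0$ for
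$\varphi\in\cJ$, $K\in\cL$ and $n>0$;
\item[(J2)] $\varphi\otimes\psi\in\cJ$ for $\varphi,\psi\in\cJ$.
\end{enumerate}
\end{definition}

Let $\cI_l$ be the ideal of maps in $\cL(A,B)$ that factor through
$\Hom_R(A,Z)$ for a right $B$-module $Z$. Define $\cI_r$ similarly, using
$\Hom_R(B,Z)$ for a left $A$-module $Z$. For $Y\in\cL$ we have
\begin{equation}\label{eq:ideals}
 \cP Y\subseteq\cP,\qquad Y\cP\subseteq\cP,\qquad
 \cI_lY\subseteq\cI_l,\qquad Y\cI_r\subseteq\cI_r .
\end{equation}
Indeed, $A\otimes V\otimes Y$ is a summand of an induced bimodule, and
$\Hom_R(A,Z)Y\simeq\Hom_R(A,ZY)$. The other two inclusions are symmetric.

\begin{lemma}
The ideals $\can=\cP\cap\cI_l\cap\cI_r$ form a null system on the class
of all $R$-algebras.
\end{lemma}

\begin{proof}
For $K\in\cL(A,B)$ and $n>0$, adjunction gives
$\Ext^n(K,\Hom_R(A,Z))=\Ext^n_{B^{\mathrm{op}}}(K,Z)=0$. This proves
(J1). For (J2), write
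$\varphi\otimes\psi=(\varphi\otimes1)(1\otimes\psi)$ and use
\eqref{eq:ideals}.
\end{proof}

\subsection{Triangle maps}

An endomorphism $\theta$ of $X\in\cL(A,B)$ is a \emph{left triangle map}
if
\[
 \theta=(X\epsilon)(\eta X)\quad\text{for some}\quad
 X'\in\cL(B,A),\quad\eta:A\to XX',\quad\epsilon:X'X\to B .
\]
It is a \emph{right triangle map} if $\theta=(\epsilon X)(X\eta)$ for some
$\eta:B\to X'X$ and $\epsilon:XX'\to A$. The next lemma has an evident
right-hand version.

\begin{lemma}\label{lem:triangle}
Let $\theta$ be a left triangle map of $X$.
\begin{enumerate}
\item For all endomorphisms $g,h$ of $X$, the map $g\theta h$ is a left
triangle map. Tensor products of left triangle maps are left triangle
maps.
\item If $\varphi\in\cI_l$, then $\theta\otimes\varphi\in\cI_l$.
\item If $\zeta\in\cP(X,X)$, then $\theta\zeta\theta\in\cI_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $g\theta h$ use $(gX')\eta$ and $\epsilon(X'h)$. If $\theta_1$ is
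a left triangle map of $Y$ with data $Y',\eta_1,\epsilon_1$, then
$\theta\otimes\theta_1$ has data $Y'X'$, $(X\eta_1X')\eta$ and
$\epsilon_1(Y'\epsilon Y)$.

(2) Write $\eta(1)=\sum_jx_j\otimes x_j'$. For any $B$-$C$-bimodule $Y$,
the map $\theta Y$ factors as
\begin{equation}\label{eq:factor}
 XY\xrightarrow{\ \kappa\ }\Hom_B(X',Y)\xrightarrow{\ \sigma\ }XY,
\end{equation}
where $\kappa(x\otimes y)(x')=\epsilon(x'\otimes x)y$ and
$\sigma(g)=\sum_jx_j\otimes g(x_j')$. If $\varphi$ factors through
$Y=\Hom_R(B,Z)$, then $\theta\otimes\varphi$ factors through
$\Hom_B(X',Y)=\Hom_R(X',Z)$. This is a summand of some $\Hom_R(A,Z^m)$,
because $X'_A$ is finitely generated projective.

(3) Take $Y=B$ in \eqref{eq:factor} and put
$\zeta'=(\epsilon X')(X'\zeta X')(X'\eta)$. Then
\[
 (\kappa\zeta\sigma)(g)(x')
 =\sum_j\epsilon(x'\otimes\zeta x_j)\,g(x_j')=g(\zeta'x').
\]
By \eqref{eq:ideals}, $\zeta'$ factors through some $B\otimes V\otimes A$.
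Hence $\theta\zeta\theta=\sigma(\kappa\zeta\sigma)\kappa$ factors through
$\Hom_B(B\otimes V\otimes A,B)=\Hom_R(A,\Hom_R(V,B))$.
\end{proof}

Let $(M,N)$ be a stable pair. A \emph{corrector} of $M$ is an endomorphism
$t$ with $1-t\in\cP$ that is both a left and a right triangle map, in each
case with $X'=N$ and with $\eta,\epsilon$ invertible modulo $\cP$.
Correctors of $N$ are defined symmetrically. The following lemma refines
the common-image statement of \cite[Lemma~4.2]{Pan}.

\begin{lemma}\label{lem:corrector}
Correctors exist. If $t$ is a corrector of $M$ and $n>0$, then $a_n$ and
$b_n$ are injective, and $t_*$ is an idempotent on $\Ext^n(M,M)$ with image
$\operatorname{im}a_n=\operatorname{im}b_n$.
\end{lemma}

\begin{proof}
The isomorphisms in (MT) and their inverses give a left triangle map $t_1$
and a right triangle map $t_2$, both invertible modulo $\cP$. Let $t_0$ be
inverse to $t_1t_2$ modulo $\cP$. By Lemma~\ref{lem:triangle}(1) and its
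proof, $t_0t_1t_2$ is a corrector.

Write a corrector as $t=(M\epsilon)(\eta M)$, and let $\xi\in\Ext^n(M,M)$.
As $\epsilon$ is invertible modulo $\cP$, there is a unique
$r(\xi)\in\HH^n(B)$ with $\epsilon\circ N\xi=r(\xi)\circ\epsilon$. By
naturality, $r(M\beta)=\beta$ and
\[
 t\circ\xi=M(\epsilon\circ N\xi)\circ\eta M=Mr(\xi)\circ t=Mr(\xi).
\]
Thus $rb_n=1$ and $t_*=b_nr$. The argument for $a_n$ is symmetric.
\end{proof}

\section{Negligible complexes and localization}\label{sec:local}

Fix a null system $\cJ$. A \emph{cell complex} over $(A,B)$ is a bounded
above complex of $A$-$B$-bimodules whose terms are given as direct sums of
objects of $\cL(A,B)$, called \emph{cells}. Cells are finitely generated,
so a bimodule map sends each cell into finitely many cells. A map of cell
complexes is said to lie in an ideal of $\cL$ if all its components do.
A tensor product of cell complexes is a cell complex, whose cells are the
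products of cells.

\subsection{Negligible complexes}

A cell complex $W$ is \emph{negligible} if $1_W$ is homotopic to a chain
map in $\cJ$. For $K\in\cL$ put $G_K(W)=\Hom(K,W)/\cJ(K,W)$. The functor
$G_K$ commutes with direct sums.

\begin{lemma}\label{lem:negligible}
A cell complex $W$ is negligible if and only if $G_K(W)$ is acyclic for
every $K\in\cL$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, we construct $h$ with $1-dh-hd\in\cJ$ by
descending induction on the degree. Suppose $h$ is defined above degree
$n$, and let $K$ be a cell of degree $n$. Then $(1-hd)|_K$ is a cocycle of
$G_K(W)$. Choose $h|_K$ to represent a primitive of it.
\end{proof}

So negligible complexes are closed under shifts, cones, homotopy
equivalences, direct sums, and transfinite extensions that split in each
degree.

We call a cell complex $X$ \emph{admissible} if $XW$ and $W'X$ are
negligible whenever $W$ and $W'$ are. Regular bimodules are admissible,
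and so are negligible complexes, by (J2). Admissible complexes are closed
under shifts, cones, homotopy equivalences and tensor products. Let
$\cQ_{A,B}$ be the Verdier quotient of the homotopy category of admissible
complexes over $(A,B)$ by the negligible ones. We write $\cQ(X,Y)$ for its
morphisms. Tensor products descend to these quotients.

\subsection{Telescopes of a stable pair}

For a chain endomorphism $\varphi$ of $X$, let $\Tel(X,\varphi)$ be the
cone of $1-x\varphi$ on $X[x]=\bigoplus_{i\ge0}Xx^i$. It contains
$X=Xx^0$, and its identity is homotopic to $x\varphi$. For a stable pair
with correctors $t,s$, put
\[
 M_\infty=\Tel(M,t),\qquad N_\infty=\Tel(N,s).
\]
We say that the pair is \emph{adapted} to $\cJ$ if $M_\infty$ and
$N_\infty$ are admissible and there are chain maps
$A\to M_\infty N_\infty$ and $B\to N_\infty M_\infty$ with negligible
cones. In that case $M_\infty\otimes_B-:\cQ_{B,B}\to\cQ_{A,B}$ and
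$-\otimes_AM_\infty:\cQ_{A,A}\to\cQ_{A,B}$ are equivalences, with inverses
given by $N_\infty$.

\begin{proposition}\label{prop:adapted}
Every stable pair, with any correctors, is adapted to $\can$.
\end{proposition}

\begin{proof}
Let $\varphi\in\can$. By \eqref{eq:ideals} and both versions of
Lemma~\ref{lem:triangle}(2), the maps $t\otimes\varphi$ and
$\varphi\otimes t$ lie in $\can$. If $1_W$ is homotopic to $\varphi$, then
the identity of $M_\infty W$ is homotopic to $xt\otimes\varphi$. The same
holds on the other side. So $M_\infty$ is admissible, and likewise
$N_\infty$.

Put $U=MN$ and $w=t\otimes s$. Let $i:A\to U$ and $p:U\to A$ be inverse
modulo $\cP$. We have $1-w\in\cP$, and both $w$ and $1_A$ are left and
right triangle maps. Lemma~\ref{lem:triangle}(3) therefore gives
\begin{equation}\label{eq:sandwich}
 w\,\cP(U,U)\,w\subseteq\can,\qquad \cP(A,A)\subseteq\can .
\end{equation}
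Let $G=G_K$. The complex $G(M_\infty N_\infty)$ is the Koszul complex of
$1-x(tN)$ and $1-y(Ms)$ on $G(U)[x,y]$. Its only cohomology is the
localization $G(U)[w^{-1}]$, in degree zero.

By \eqref{eq:sandwich}, $w^2=w^3$ on $G(U)$. So $e=w^2$ is idempotent
there, and the localization map is $e:G(U)\to eG(U)$. Again by
\eqref{eq:sandwich}, $pei=1$ on $G(A)$ and $eipe=e$ on $G(U)$. Hence
$ei:G(A)\to eG(U)$ is bijective. By Lemma~\ref{lem:negligible}, the map
$A\xrightarrow{i}U\subseteq M_\infty N_\infty$ has negligible cone. The
argument for $B$ is the same.
\end{proof}

\subsection{Hulls}

A cell complex $Y$ is \emph{local} if the complex $\Hom(W,Y)$ is acyclic
for all negligible $W$. If $X,Y$ are admissible and $Y$ is local, then
$\cQ(X,Y[n])=H^n\Hom(X,Y)$.

A \emph{test complex} is a telescope $\Tel(V,\varphi)$, where $V$ is a
countable sum of cells in degree zero and $\varphi\in\cJ$. Test complexes
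are negligible and lie in degrees $-1$ and $0$. Their isomorphism classes
form a set.

\begin{lemma}\label{lem:test}
If $\Hom(J,Y)$ is acyclic for every test complex $J$, then $Y$ is local.
\end{lemma}

\begin{proof}
Consider the class of complexes $X$ for which $\Hom(X,Y)$ is acyclic. It
is closed under degreewise split transfinite extensions. Indeed, the limit
of a continuous well-ordered tower of surjections, starting at zero and
with acyclic kernels, is acyclic.

Let $V$ be any sum of cells in one degree, and let $\varphi\in\cJ$ be an
endomorphism of $V$. Each cell lies in a countable $\varphi$-stable sum of
cells. So $\Tel(V,\varphi)$ is a transfinite extension of shifted test
complexes, and it belongs to the class.

Finally, let $1_W$ be homotopic to $\varphi\in\cJ$. Then $W$ is homotopy
equivalent to $\Tel(W,\varphi)$. The latter is filtered by the complexes
$\Tel(W^{\ge n},\varphi)$, with layers $\Tel(W^n,\varphi)$.
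\end{proof}

\begin{definition}
A \emph{hull} of $A$ is a dg algebra $S$ in degrees $\le0$, containing $A$
as a unital subalgebra, such that $S$ is a local cell complex, $A$ is one
of its cells, and $\overline S=S/A$ is negligible.
\end{definition}

\begin{proposition}\label{prop:hull}
\begin{enumerate}
\item Every algebra $A$ has a hull.
\item Let $S_A,S_B$ be hulls and let $Y$ be an admissible complex over
$(A,B)$ in degrees $\le0$. There is a dg $S_A$-$S_B$-bimodule $X$ that is
a local cell complex over $(A,B)$ and contains $Y$ as a subcomplex made of
cells, with $X/Y$ negligible.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We build a continuous chain of dg algebras $S_\alpha$,
$\alpha\le\omega_1$, starting from $S_0=A$. Each will be a cell complex in
degrees $\le0$ with $S_\alpha/A$ negligible, and hence admissible.

Given $S_\alpha$, consider all closed homogeneous maps $J\to S_\alpha$
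from a representative set of test complexes. A nonzero such map has degree
$r\le1$, and we view it as a closed map $J[1-r]\to S_\alpha$ of degree
one. Summing these maps gives a closed map $f:L\to S_\alpha$ of degree
one, where $L$ is negligible and lies in degrees $\le0$. Let
\[
 S_{\alpha+1}=\bigoplus_{m\ge0}S_\alpha(LS_\alpha)^m
\]
be the tensor algebra, with the differential that extends that of
$S_\alpha$ and equals $d_L+f$ on $L$. The filtration by $m$ has layers
$S_\alpha(LS_\alpha)^m$, which are negligible for $m\ge1$. So the
induction continues, and $f$ is a coboundary in $\Hom(L,S_{\alpha+1})$.

A test complex has countably many cells. Any map from it to $S_{\omega_1}$
therefore lands in some $S_\alpha$ with $\alpha<\omega_1$. By
Lemma~\ref{lem:test}, $S_{\omega_1}$ is local.

(2) Start with $X_0=S_AYS_B$. The quotient $X_0/Y$ is an extension of the
negligible complexes $\overline S_AY$ and $S_AY\overline S_B$. Form
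$f:L\to X_\alpha$ as above, and put
$X_{\alpha+1}=X_\alpha\oplus S_ALS_B$, with differential $d_L+f$ on $L$.
As in (1), $X=X_{\omega_1}$ has the required properties.
\end{proof}

\section{Bounded Hochschild cochains}\label{sec:bounded}

\subsection{Bounded multilinear maps}

Let $\sB_A\to A$ be the unnormalized two-sided bar resolution. Let $X_i$
be a cell complex over $(A_{i-1},A_i)$ for $1\le i\le n$, and let $Y$ be
one over $(A_0,A_n)$. We define
\[
 \bH(X_1,\dots,X_n;Y)\subseteq
 \Hom(\sB_{A_0}X_1\sB_{A_1}\cdots X_n\sB_{A_n},Y)
\]
to be the subcomplex of maps that send $\sB_{A_0}K_1\cdots K_n\sB_{A_n}$
into finitely many cells of $Y$, for every choice of cells
$K_i\subseteq X_i$. For $n=0$ we write $\bH(\varnothing;Y)$. Thus
$\bH(\varnothing;A)=C(A)$.

The augmentations give subcomplexes $\Hom(X,Y)\subseteq\bH(X;Y)$ and
$Y^A=\Hom(A,Y)\subseteq\bH(\varnothing;Y)$. Let $\bH^+$ denote the
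quotients. For cells $K,L$ in degree zero, the cohomology of $\bH^+(K;L)$
is $\Ext^{>0}(K,L)$, and that of $\bH^+(\varnothing;L)$ is
$\Ext^{>0}(A,L)$.

For an arbitrary bimodule $F$, let $\bH_{\mathrm f}(F;Y)$ consist of the
maps $\sB F\sB\to Y$ with image in finitely many cells. Let
$\bH^+_{\mathrm f}(F;Y)$ be its quotient by those that come from maps
$F\to Y$. If $F$ is a cell, these are $\bH(F;Y)$ and $\bH^+(F;Y)$.

We use two filtrations of these complexes.
\begin{enumerate}
\item[(F1)] The total degree of the source cells gives a complete
descending filtration. Its layers are products of the complexes in which
each $X_i$ is a single cell.
\item[(F2)] If each $X_i$ is a single cell, the subcomplexes $Y^{\ge m}$
give an exhaustive ascending filtration. Its layers are direct sums of the
complexes in which $Y$ is also a single cell. The same holds for
$\bH_{\mathrm f}$.
\end{enumerate}
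Both filtrations have a first layer, because cell complexes are bounded
above. A filtered map is therefore a quasi-isomorphism if it is one on
each layer.

\begin{lemma}\label{lem:acyclic}
Let $X,Y$ be cell complexes.
\begin{enumerate}
\item If $F$ is induced, then $\bH^+_{\mathrm f}(F;Y)$ is acyclic. Hence a
map of cells lying in $\cP$ induces zero on $H^*\bH^+(-;Y)$.
\item If $W$ is negligible, then $\bH^+(W;Y)$, $\bH^+(X;W)$ and
$\bH^+(\varnothing;W)$ are acyclic.
\item If $X_1,\dots,X_n$ are admissible, one of them is negligible, and
$Y$ is local, then $\bH(X_1,\dots,X_n;Y)$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use (F2) and $\Ext^{>0}(F,-)=0$.

(2) Let $1_W$ be homotopic to $\varphi\in\cJ$. The endomorphism induced by
$1-\varphi$ is null-homotopic, so it suffices to show that it is a
quasi-isomorphism. For $\bH^+(W;Y)$, the map $\varphi^*$ is zero on the
cohomology of the layers of (F1), by (1). For $\bH^+(\varnothing;W)$, and
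for $\bH^+(K;W)$ with $K$ a cell, the map $\varphi_*$ is zero on the
cohomology of the layers of (F2), by (J1). The case of a general $X$
follows by (F1).

(3) Put $W=X_1\cdots X_n$, which is negligible. The complex $\bH(W;Y)$ is
acyclic, by (2) and the locality of $Y$. The inner augmentations give a map
$\bH(W;Y)\to\bH(X_1,\dots,X_n;Y)$, and we claim that it is a
quasi-isomorphism. By (F1) and (F2) we may assume that all the complexes
are single cells. Then $\sB X_1\sB\cdots X_n\sB$ and $\sB W\sB$ are both
$R$-split resolutions of $W$ by induced bimodules, and the claim follows.
\end{proof}

\subsection{The brace algebra of a hull}

Let $S$ be a hull of $A$, and let
$C(S)=\prod_{m\ge0}\Hom_R(S[1]^{\otimes m},S)$ be its Hochschild complex.
We call a cochain $f$ \emph{bounded} if the following holds for every
$n\ge0$ and every finite sum of cells $K\subseteq S$. The values
$f(y_1,\dots,y_m)$, where $m$ is arbitrary, at most $n$ of the $y_i$ are
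taken from $K$ and the others from $A$, all lie in one finite sum of
cells.

If $f,g_1,\dots,g_r$ are bounded, so is the brace $f\{g_1,\dots,g_r\}$.
Indeed, on the words just described, $f$ receives at most $n+r$ arguments
outside $A$, and these lie in a fixed finite sum of cells. The
differential and the multiplication of $S$ are bounded cochains, since $K$
and $K\otimes_AK$ are finitely generated bimodules. The Hochschild
differential and the cup product are braces with these two cochains. So
the bounded cochains form a brace subalgebra of $C(S)$. We denote it by
\[
 \hC(A)\subseteq C(S).
\]
Let $C'(A)\subseteq\hC(A)$ be the brace subalgebra of cochains that send
$A^{\otimes m}$ into $A$ for all $m\ge0$.

\begin{theorem}\label{thm:model}
Restriction to words in $A$ gives surjective quasi-isomorphisms
$\hC(A)\to\bH(\varnothing;S)$ of dg algebras and $C'(A)\to C(A)$ of brace
algebras. The diagram
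\[
 C(A)\xleftarrow{\ \sim\ }C'(A)\longrightarrow\hC(A)
\]
induces isomorphisms $\HH^n(A)\simeq H^n\hC(A)$ for $n>0$. For $n\le0$,
\[
 H^n\hC(A)=H^n(S^A)=\cQ(A,A[n]).
\]
\end{theorem}

\begin{proof}
Let $F^n\subseteq\hC(A)$ consist of the cochains that vanish on words with
fewer than $n$ entries outside $A$. Multiplying adjacent entries, removing
an end entry, or differentiating an entry does not increase the number of
such entries. So the $F^n$ are subcomplexes. Boundedness is imposed
separately for each $n$, so the filtration is complete.

In $F^n/F^{n+1}$, the terms of the differential that lower this number
vanish. The remaining terms identify $F^n/F^{n+1}$ with
$\bH(\overline S[1],\dots,\overline S[1];S)$, with $n$ source variables.
This is acyclic for $n\ge1$, by Lemma~\ref{lem:acyclic}(3). Hence $F^1$ is
acyclic. Both restriction maps are surjective with kernel $F^1$, and they
preserve the stated operations.

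Now consider
\[
 0\to S^A\to\bH(\varnothing;S)\to\bH^+(\varnothing;S)\to0 .
\]
The first term lies in degrees $\le0$. By Lemma~\ref{lem:acyclic}(2), the
map $\bH^+(\varnothing;A)\to\bH^+(\varnothing;S)$ is a quasi-isomorphism,
so the last term has cohomology $\HH^{>0}(A)$. The long exact sequence
gives the cohomology of $\hC(A)$. Finally, $H^n(S^A)=\cQ(A,A[n])$ because
$S$ is local and $A\to S$ is invertible in $\cQ_{A,A}$.
\end{proof}

\section{The comparison of brace algebras}\label{sec:comparison}

\begin{theorem}\label{thm:main}
Let $R$ be a commutative ring, let $A,B$ be $R$-algebras, and let $(M,N)$
be a stable pair. Form $\hC(A)$ and $\hC(B)$ from any hulls for $\can$.
Then there are quasi-isomorphisms of brace algebras
\[
 \hC(A)\xleftarrow{\ \sim\ }E\xrightarrow{\ \sim\ }\hC(B).
\]
The induced isomorphism $\Phi:H^*\hC(A)\to H^*\hC(B)$ equals $\phi_n$ in
each degree $n>0$. In degree zero it satisfies
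\begin{equation}\label{eq:phizero}
 zM_\infty=M_\infty\Phi(z)\quad\text{in }\cQ(M_\infty,M_\infty).
\end{equation}
The same holds for every null system to which the pair is adapted.
\end{theorem}

Taking $M=N=A$ and $t=s=1$ shows that, up to quasi-isomorphism, $\hC(A)$
does not depend on the hull. Theorems~\ref{thm:model} and~\ref{thm:main}
together give \eqref{eq:zigzag}.

By Proposition~\ref{prop:adapted}, it suffices to treat a pair adapted to
a null system. Let $S_A,S_B$ be hulls, and let $X\supseteq M_\infty$ be
given by Proposition~\ref{prop:hull}(2).

\subsection{The two characteristic maps}

Define $\rho:\bH(\varnothing;S_B)\to\bH(M_\infty;X)$ by sending $g$ to the
composite
\[
 \sB_AM_\infty\sB_B\longrightarrow M_\infty\sB_B
 \xrightarrow{M_\infty g}M_\infty S_B\longrightarrow X .
\]
Define $\lambda:\bH(\varnothing;S_A)\to\bH(M_\infty;X)$ symmetrically.

\begin{lemma}\label{lem:char}
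The maps $\lambda$ and $\rho$ are quasi-isomorphisms. The map
$H^*(\rho)^{-1}H^*(\lambda)$ is $\phi_n$ in degree $n>0$, and it satisfies
\eqref{eq:phizero} in degree zero.
\end{lemma}

\begin{proof}
The map $\rho$ sends $\Hom(B,S_B)$ into $\Hom(M_\infty,X)$. The complexes
$S_B$ and $X$ are local, and $B\to S_B$ and $M_\infty\to X$ are invertible
in the quotient categories. So the map induced on the cohomology of these
subcomplexes is
\[
 M_\infty\otimes_B-:\cQ(B,B[n])\longrightarrow\cQ(M_\infty,M_\infty[n]).
\]
It is bijective because the pair is adapted.

By Lemma~\ref{lem:acyclic}(2), the map induced on the quotient complexes
may be replaced by $\bH^+(\varnothing;B)\to\bH^+(M_\infty;M_\infty)$. We
compute the target.

For any $Y$, the complex $\bH^+(M_\infty;Y)$ is the shifted cone of the
endomorphism $(h_i)\mapsto(h_i-t^*h_{i+1})$ of $\prod_{i\ge0}\bH^+(M;Y)$.
By Lemma~\ref{lem:acyclic}(1), $t^*$ is the identity on cohomology. So on
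cohomology this endomorphism is surjective, and its kernel consists of the
constant sequences. Hence the restriction
$\bH^+(M_\infty;Y)\to\bH^+(M;Y)$ is a quasi-isomorphism.

By boundedness, $\bH^+(M;M_\infty)=\Tel(\bH^+(M;M),t_*)$. Its cohomology
vanishes in degrees $n\le0$. In degree $n>0$ it is the colimit of
$\Ext^n(M,M)$ along $t_*$. The map induced by $\rho$ is $b_n$ followed by
the canonical map to this colimit, and it is bijective by
Lemma~\ref{lem:corrector}.

Thus $\rho$ is a quasi-isomorphism. The same computation applies to
$\lambda$, with $-\otimes_AM_\infty$ and $a_n$. Comparing the two gives
the last assertion.
\end{proof}

\subsection{The triangular dg category}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{Keller}, regard
$T=\left(\begin{smallmatrix}S_A&X\\0&S_B\end{smallmatrix}\right)$ as a dg
category with two objects. Define bounded Hochschild cochains of $T$ as in
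Section~\ref{sec:bounded}, allowing any number of entries from $A$ and
from $B$. For the same reasons as before, they form a brace algebra $E$.

A composable word lies in one corner or has exactly one entry in $X$.
Therefore
\[
 E=\hC(A)\oplus\hC(B)\oplus D[-1]
\]
as a graded module. Here $D$ is the complex of bounded $X$-valued cochains
on words $(y_1,\dots,y_p,x,y_1',\dots,y_q')$ with $y_i\in S_A$, $x\in X$
and $y_j'\in S_B$. The projections of $E$ to $\hC(A)$ and $\hC(B)$ are
surjective morphisms of brace algebras.

The differential of $(f,g,0)$ has $D$-component
$\widetilde\lambda f-\widetilde\rho g$. Up to the Koszul signs,
\[
 (\widetilde\lambda f)(y_1,\dots,y_p,x)=f(y_1,\dots,y_p)\,x,\qquad
 (\widetilde\rho g)(x,y_1',\dots,y_q')=x\,g(y_1',\dots,y_q'),
\]
and these cochains vanish on all other words. The kernels of the two
projections are the shifted cones of $\widetilde\rho$ and
$\widetilde\lambda$.

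Filter $D$ by the number of entries $y_i\notin A$ and $y_j'\notin B$. As in
Theorem~\ref{thm:model}, the filtration is complete, and its layers are
finite sums of shifts of the complexes
\[
 \bH(\overline S_A,\dots,\overline S_A,X,
      \overline S_B,\dots,\overline S_B;X).
\]
By Lemma~\ref{lem:acyclic}(3), all layers except $\bH(X;X)$ are acyclic,
and so is $\bH(X/M_\infty;X)$. Hence the restriction
$D\to\bH(M_\infty;X)$ is a quasi-isomorphism.

Under this restriction and those of Theorem~\ref{thm:model}, the maps
$\widetilde\lambda,\widetilde\rho$ become $\lambda,\rho$. They are
quasi-isomorphisms by Lemma~\ref{lem:char}, and therefore so are both
projections. The two projections $\alpha,\beta$ of a class of $E$ satisfy
$\lambda\alpha=\rho\beta$. So $\Phi=H^*(\rho)^{-1}H^*(\lambda)$, and
Lemma~\ref{lem:char} describes this map.
\end{proof}

\section{The Gerstenhaber bracket in degree zero}\label{sec:zero}

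\begin{theorem}\label{thm:zero}
For every $R$-algebra $A$, the submodule $Z^\circ(A)$ is the largest
Gerstenhaber ideal of $\HH^*(A)$ contained in $\Zpr(A)$. For every stable
pair, the maps $\phi_n$ extend to an isomorphism of unital Gerstenhaber
algebras
\[
 \HH^*(A)/Z^\circ(A)\simeq\HH^*(B)/Z^\circ(B).
\]
\end{theorem}

In this section $\cJ=\can$ and $S$ is a hull of $A$. We identify
$H^n\hC(A)$ with $\HH^n(A)$ for $n>0$, and put
$\hZ(A)=H^0\hC(A)=H^0(S^A)$. Let $\hZ^{\mathrm{pr}}(A)$ be the ideal of
classes represented by a map $A\to S^0$ in $\cP$.

\begin{lemma}\label{lem:bracket}
Let $z\in\hZ^{\mathrm{pr}}(A)$ and $\alpha\in\HH^n(A)$, with $n\ge1$.
\begin{enumerate}
\item The product $\alpha z$ is zero.
\item If $n=1$, then $[\alpha,z]\in\hZ^{\mathrm{pr}}(A)$.
\item If $n\ge2$ and $z$ is represented by a map in the ideal $\cJ^2$,
then $[\alpha,z]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
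Represent $z$ by $A\xrightarrow{u}F\xrightarrow{h}S^0$, where $F$ is
induced and $h$ has image in finitely many cells. In case (3) we may also
assume that $h$ has a factor in $\cJ$.

Write $\sB=\sB_A$, and let $f:\sB\to A$ be a cocycle for $\alpha$. Let
$f_l,f_r:\sB F\sB\to F$ be the cocycles that apply $f$ to the left,
respectively the right, copy of $\sB$ and the augmentation to the other
copy. Let $\iota$ be precomposition with the chain map
\[
 \sB\longrightarrow\sB\sB\xrightarrow{\ \sB u\sB\ }\sB F\sB ,
\]
whose first arrow is deconcatenation. Thus $\iota$ inserts $u(1)$ at every
position of a word, and $\iota f_l=uf=\iota f_r$. Since $\Ext^n(F,F)=0$,
both $f_l$ and $f_r$ are coboundaries. In $\bH(\varnothing;S)$ the product
$\alpha z$ is represented by $h\circ\iota f_l$. This proves (1).

By Theorem~\ref{thm:model}, we can lift $f$ and the $0$-cochain $hu(1)$ to
cocycles $\widetilde f,\widetilde z\in\hC(A)$. Define
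$g\in\bH_{\mathrm f}(F;S)$, of degree $n-1$, by
\[
 g(a_1,\dots,a_p,v,a_1',\dots,a_q')
 =\pm\widetilde f(a_1,\dots,a_p,h(v),a_1',\dots,a_q'),
\]
with the Koszul sign for desuspending the middle entry. Evaluate the
equation $d\widetilde f=0$ on these words. The terms in which $h(v)$
remains inside $\widetilde f$ give $dg$. The other two terms are
$f(a_1,\dots,a_n)h(v)$ and $h(v)f(a_1',\dots,a_n')$, with opposite signs.
After fixing the overall sign of $g$, we obtain
\[
 dg=h\circ(f_l-f_r).
\]
On words in $A$, the brace $\widetilde z\{\widetilde f\}$ vanishes, and
$\widetilde f\{\widetilde z\}$ inserts $hu(1)$ into $\widetilde f$ at
every position. So $\pm[\alpha,z]$ is represented by
$\iota g\in\bH(\varnothing;S)$.

Choose $c:\sB F\sB\to F$ with $dc=f_l-f_r$. Then $\iota c$ is a cocycle,
and it defines a class in $\Ext^{n-1}(A,F)$. Also $g-hc$ is a cocycle of
$\bH_{\mathrm f}(F;S)$. By Lemma~\ref{lem:acyclic}(1), it is cohomologous
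to a bimodule map $h':F\to S^{n-1}$ with image in finitely many cells.
Therefore
\[
 \pm[\alpha,z]=[h'u]+h_*[\iota c].
\]
If $n=1$, both terms are maps $A\to F\to S^0$, which proves (2). If
$n\ge2$, then $S^{n-1}=0$ and so $h'=0$. In case (3), $h_*$ kills
$\Ext^{n-1}(A,F)$ by (J1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $\hZ^\circ(A)$ be the set of $z\in\hZ^{\mathrm{pr}}(A)$ with
$[z,\HH^{\ge2}(A)]=0$. It annihilates $\HH^{>0}(A)$, by
Lemma~\ref{lem:bracket}(1). The Leibniz rule then shows that it is an
ideal of $\hZ(A)$. It is stable under brackets with $\HH^1(A)$, by
Lemma~\ref{lem:bracket}(2) and the Jacobi identity. Hence products, and
brackets with at least one argument of positive degree, descend to
$H^{\ge0}\hC(A)/\hZ^\circ(A)$.

Let $\mathcal K$ be $\cP$ or $\cJ^2$. If $1_W$ is homotopic to $\varphi$,
it is also homotopic to $\varphi^2$. So negligible complexes are
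contractible modulo $\mathcal K$. Applying this to $\overline S$ gives
\[
 Z(A)/\mathcal K(A,A)\simeq H^0\bigl(\Hom(A,S)/\mathcal K(A,S)\bigr).
\]
For $\mathcal K=\cP$, we obtain a map $\pi:\hZ(A)\to Z(A)/\Zpr(A)$ with
kernel $\hZ^{\mathrm{pr}}(A)$, compatible with the projection from $Z(A)$.
The preimage of $\hZ^\circ(A)$ in $Z(A)$ is therefore $Z^\circ(A)$. For
$\mathcal K=\cJ^2$, we see that every element of $\hZ(A)$ is the sum of a
class from $Z(A)$ and a class represented in $\cJ^2$. The latter lies in
$\hZ^\circ(A)$, by Lemma~\ref{lem:bracket}(3). Consequently
\begin{equation}\label{eq:quotient}
 \HH^*(A)/Z^\circ(A)\xrightarrow{\ \sim\ }H^{\ge0}\hC(A)/\hZ^\circ(A).
\end{equation}
In particular $Z^\circ(A)$ is a Gerstenhaber ideal. Any Gerstenhaber ideal
concentrated in degree zero has zero bracket with $\HH^{\ge2}(A)$, which
proves maximality.

Modulo $\cP$ we have $t=1$, so $M\to M_\infty$ is a homotopy equivalence
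modulo $\cP$. Reducing \eqref{eq:phizero} modulo $\cP$ gives
\[
 \pi(z)M=M\pi(\Phi z)\quad\text{in }\Hom(M,M)/\cP(M,M).
\]
By (MT), tensoring with $M$ on either side is faithful modulo $\cP$. Hence
$\Phi$ maps $\hZ^{\mathrm{pr}}(A)$ onto $\hZ^{\mathrm{pr}}(B)$. Being an
isomorphism of Gerstenhaber algebras, it also maps $\hZ^\circ(A)$ onto
$\hZ^\circ(B)$.

By \eqref{eq:quotient}, $\Phi$ induces a ring isomorphism
$\HH^*(A)/Z^\circ(A)\to\HH^*(B)/Z^\circ(B)$. It preserves all brackets with
an argument of positive degree. The bracket of two classes of degree zero
vanishes on both sides.
\end{proof}

\begin{remark}
For the algebra of rank seven in \cite[Proposition~4.10]{Pan}, the ideal
$Z^\circ(A)$ is properly contained in $\Zpr(A)$. So the invariant ring
$Z(A)/Z^\circ(A)$ can be strictly larger than the stable center.
\end{remark}

\section{Finite-dimensional algebras}\label{sec:field}

In this section $R=k$ is any field and all algebras are
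finite-dimensional. Put $D=\Hom_k(-,k)$ and $\nu=D\Hom_A(-,A)$.

Choose an idempotent $e=e_A$ such that $\add(Ae)$ consists of the
projective modules $P$ for which all $\nu^iP$, $i\ge0$, are projective. The
functor $\nu$ permutes the indecomposable ones among them. Hence
$\add D(eA)=\add(Ae)$, and $e$ has the same property for
$A^{\mathrm{op}}$. The algebra $\Gamma=eAe$ is self-injective, and is
called the \emph{Frobenius part} of $A$; see \cite[Section~2.3]{HX}.

Let $\cJ^\nu$ consist of the maps in $\cL(A,B)$ that factor through
$\add(Ae_A\otimes e_BB)$. These bimodules are projective and injective,
and they are closed under tensor products. So $\cJ^\nu$ is a null system.
Put $Z^\nu(A)=\cJ^\nu(A,A)$.

Let $S$ be the tensor algebra over $A$ of $(Ae\otimes eA)[1]$, with
$d(e\otimes e)=e$. This is Drinfeld's model of the dg quotient by $Ae$
\cite{Drinfeld}. Let $\hC_\nu(A)$ be its brace algebra of bounded
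cochains. We write $\widehat{\HH}{}^*(\Gamma)$ for Tate--Hochschild
cohomology.

\begin{theorem}\label{thm:field}
The dg algebra $S$ is a hull for $\cJ^\nu$, and
\[
 H^n\hC_\nu(A)\simeq
 \begin{cases}
  \HH^n(A),&n>0,\\
  Z(A)/Z^\nu(A),&n=0,\\
  \widehat{\HH}{}^n(\Gamma),&n\le-2.
 \end{cases}
\]
In degree $-1$ the cohomology embeds in $\widehat{\HH}{}^{-1}(\Gamma)$.

Every stable equivalence of Morita type between $A$ and $B$ gives a
diagram \eqref{eq:zigzag} with $\hC_\nu$ in place of $\hC$. In particular
$Z^\nu(A)\subseteq Z^\circ(A)$, and $\phi$ extends to an isomorphism of
unital Gerstenhaber algebras
\[
 \HH^*(A)/Z^\nu(A)\simeq\HH^*(B)/Z^\nu(B).
\]
\end{theorem}

The facts about bimodules in the next proof go back to \cite{DMV,CPX}; see
also \cite{HX} and \cite[Section~9]{Pan}. We include the argument because
we allow arbitrary fields and separable factors.

\begin{lemma}\label{lem:reduced}
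Let $(M,N)$ be a stable pair without nonzero projective bimodule summands.
Then the identity maps are correctors, and with them the pair is adapted
to $\cJ^\nu$.
\end{lemma}

\begin{proof}
By Fitting's lemma, every map in $\cP(M,M)$ is nilpotent. So any corrector
of $M$ is invertible, and then $1_M$ is a corrector by
Lemma~\ref{lem:triangle}(1). The same holds for $N$. The telescopes are now
homotopy equivalent to $M$ and $N$.

By \eqref{eq:factor}, $M$ is a summand of $\Hom_B(N,B)$. By its right-hand
version, $N$ is a summand of $\Hom_{B^{\mathrm{op}}}(M,B)$. Dualizing the
second statement and comparing dimensions gives $M\simeq\Hom_B(N,B)$.
Symmetrically, $N\simeq\Hom_A(M,A)$. For a finitely generated projective
left $B$-module $Q$, it follows that
\begin{equation}\label{eq:nu}
 \nu(MQ)\simeq D\Hom_B(Q,N)\simeq\Hom_B(N,\nu Q)\simeq M\otimes_B\nu Q .
\end{equation}
Hence $Me_B\in\add(Ae_A)$. The corresponding statements for $N$ and for
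right modules hold by symmetry. So tensoring with $M$ or $N$ preserves
$\cJ^\nu$, and both are admissible.

Write $A=A_0\times A_1$, where $A_1$ is the largest separable factor. Then
$A_1$ is the largest projective summand of the bimodule $A$, and it lies in
$\add(Ae\otimes eA)$. By the Krull--Schmidt theorem,
$MN\simeq A_0\oplus P$ with $P$ a projective bimodule.

Applying \eqref{eq:nu} twice gives $\nu(MN)\simeq MN\otimes_ADA$ as left
modules. Cancelling $DA_0$ leaves $\nu P\simeq P\otimes_ADA$. The bimodule
map $P\otimes A\to P$ splits, so $P\otimes_ADA$ is a summand of
$P\otimes DA$. Thus $\nu P\in\add P$ as left modules, and therefore
${}_AP\in\add(Ae)$. Symmetrically $P_A\in\add(eA)$.

It follows that $P=AePeA$. Being projective, $P$ lies in
$\add(Ae\otimes eA)$. So the map $A\to A_0\to MN$ is invertible modulo
$\cJ^\nu$, and its cone is negligible. The same argument applies to $NM$.
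\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
For $m\ge1$ we have $S^{-m}=Ae\otimes\Gamma^{\otimes(m-1)}\otimes eA$. So
$\overline S$ is negligible. The complex $\Hom(Ae\otimes eA,S)=eSe$ is the
augmented bar resolution of $\Gamma$, and is acyclic.

Let $1_W$ be homotopic to $\varphi\in\cJ^\nu$. Then $\varphi^*$ is zero on
the cohomology of the layers of (F1) for $\Hom(W,S)$. So the null-homotopic
map $1-\varphi^*$ is a quasi-isomorphism, and $S$ is local.

By Theorem~\ref{thm:model}, it remains to compute $H^n(S^A)$. Every
bimodule map $Ae\otimes eA\to A$ factors through $d:S^{-1}\to A$. This
gives $H^0(S^A)=Z(A)/Z^\nu(A)$.

For $I=D(eA)\otimes D(Ae)$, the map $I^A\to(eIe)^\Gamma$ given by
$v\mapsto eve$ is bijective, since adjunction identifies both sides with
$D\Gamma$. It is therefore bijective on all of $\add(Ae\otimes eA)$. So
$S^A$ and $(eSe)^\Gamma$ agree in negative degrees. In these degrees the
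cohomology of $(eSe)^\Gamma$ is $\widehat{\HH}{}^n(\Gamma)$, computed by a
complete resolution of the second variable. This proves the assertions for
$n<0$.

Deleting projective bimodule summands from a stable pair changes neither
(MT) nor the maps $\phi_n$. Lemma~\ref{lem:reduced} and
Theorem~\ref{thm:main} then give the diagram. Finally,
$\HH^*(A)\to H^*\hC_\nu(A)$ is a morphism of Gerstenhaber algebras with
kernel $Z^\nu(A)$ and image $H^{\ge0}\hC_\nu(A)$. This proves the last
assertions.
\end{proof}

\section{Limits of the comparison}\label{sec:limits}

Bouc and Zimmermann \cite{BZ} showed that, for $q\in\{3,4,5,8\}$, the
principal block of $\mathrm{PSU}(3,q)$ in defining characteristic is
stably equivalent of Morita type to its Brauer correspondent, and that the
two centers are not isomorphic. So $C(A)$ and $C(B)$ need not be
quasi-isomorphic even as dg algebras, and even for connected symmetric
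algebras. Some change in degree zero is necessary in \eqref{eq:zigzag}.

One might still hope to realize the quotient map
$\HH^*(A)\to\HH^*(A)/Z^\circ(A)$ by brace algebras, with no negative
cohomology. This fails for $A=k[x]/(x^2)$ when
$\operatorname{char}k\ne2$. Here $Z^\nu(A)=\Zpr(A)$ is generated by the
image $2x$ of $x\otimes1+1\otimes x$, so $Z^\circ(A)=(x)$.

\begin{proposition}\label{prop:negative}
Let $A=k[x]/(x^2)$, and let $C(A)\xleftarrow{\sim}C'\to D$ be morphisms of
brace algebras. If the induced map $A\to H^0(D)$ kills $x$ but not $1$,
then $H^{-1}(D)\ne0$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a $2$-cocycle in a brace algebra $E$. Let
$E_\gamma=E\otimes k[\varepsilon]/(\varepsilon^2)$, with differential
$d+\varepsilon[\gamma,-]$ and product $ab\pm\varepsilon\gamma\{a,b\}$. The
brace identities \cite{GV} show that this product is a chain map. The
construction is natural in $(E,\gamma)$, and there is an exact sequence
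\[
 H^{-1}(E)\xrightarrow{[\gamma,-]}H^0(E)\xrightarrow{\ \varepsilon\ }
 H^0(E_\gamma)\longrightarrow H^0(E).
\]
For $E=C(A)$, the ring $H^0(E_\gamma)$ is the center of the first-order
deformation of $A$ defined by $\gamma$.

Choose a $2$-cocycle $\gamma\in C'$ whose image in $\HH^2(A)$ is the class
of the deformation $x^2=\varepsilon$, and denote its images also by
$\gamma$. The map $C'_\gamma\to C(A)_\gamma$ is a quasi-isomorphism. So
$H^0(C'_\gamma)$ contains a lift $\widetilde x$ of $x$ with
$\widetilde x^2=\varepsilon\cdot1$.

Since $x$ maps to zero in $H^0(D)$, the image of $\widetilde x$ lies in
$\varepsilon H^0(D)$, and its square is zero. Thus the image of $1$ in
$H^0(D)$ is a nonzero element killed by $\varepsilon$. By exactness it
comes from $H^{-1}(D)$.
\end{proof}

\begin{remark}
Our results do not decide whether $\dim Z(A)=\dim Z(B)$. For connected
nonsimple symmetric algebras over an algebraically closed field that are
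stably equivalent of Morita type, this equality holds exactly when the
algebras have the same number of simple modules \cite{LZZ}. It is thus a
case of the Auslander--Reiten conjecture on stable equivalences.
\end{remark}

\end{document}
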